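\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathptmx}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathsf D}
\newcommand{\mc}{\mathcal}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Higher Multiplicities of Classical Varieties}
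\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeffries, Monta\~no and Varbaro expressed the $j$- and $\e$-multiplicities of generic, symmetric and pfaffian determinantal ideals as integrals over polytopes. These invariants measure the growth of the zeroth local cohomology along the powers of an ideal. In characteristic zero we extend the formulas to every cohomological degree, for minors and pfaffians of every size. The main tool is a simplicial description of the local cohomology of all invariant ideals, which is new for symmetric matrices. The hypothesis on the field is necessary: in every positive characteristic, the limits fail to exist for the maximal minors of a $2\times3$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

The $j$-multiplicity \cite{AM} and the $\e$-multiplicity \cite{UV,Cu} extend the Hilbert--Samuel multiplicity to ideals that are not primary to the maximal ideal $\mm$. Both are defined through the functor $\HH^0_\mm$, and both have analogues in higher cohomological degrees. For a homogeneous ideal $I$ in a polynomial ring $R$ of dimension $d$, set
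\[
\e^i(I)=\lim_{s\to\infty}\frac{d!}{s^d}\,\lambda\big(\HH^i_\mm(R/I^s)\big),\qquad
j^i(I)=\lim_{s\to\infty}\frac{(d-1)!}{s^{d-1}}\,\lambda\big(\HH^i_\mm(I^s/I^{s+1})\big).
\]
For $i>0$ these lengths may be infinite. Following Dao and Monta\~no \cite{DM}, one can then fix a real number $\alpha\gs0$ and count only the degrees $\gs-\alpha s$. We write $\e^i_\alpha(I)$ and $j^i_\alpha(I)$ for the resulting limits. Dao and Monta\~no proved that the sequence defining $\e^i_\alpha(I)$ is bounded. They asked when the limit $\e^i(I)$ exists \cite[Question~1.1]{DM}, and proved that it does for certain monomial ideals.

Let $X$, $Y$ and $Z$ be a generic $m\times n$ matrix with $m\ls n$, a generic symmetric matrix, and a generic skew-symmetric matrix. Jeffries, Monta\~no and Varbaro \cite[Theorems~6.1--6.3]{JMV} computed $\e^0$ and $j^0$ for the ideals of minors $I_t(X)$, $I_t(Y)$ and the ideals of pfaffians $P_{2t}(Z)$. In higher degrees, and in characteristic zero, Kenkel \cite{Ke} computed $\e^3(I_2(X))$ for $m=2$. Li \cite{Li} then computed $\e^i$ and $j^i$ for maximal minors and for the submaximal pfaffians of a matrix of odd size. For those ideals a single cohomological degree gives nonzero modules of finite length. As far as we know, the other determinantal ideals have not been treated.

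We prove the following.
\begin{itemize}
\item[(i)] Theorem~\ref{main}: In characteristic zero, the limits $\e^i_\alpha$ and $j^i_\alpha$ exist for $I_t(X)$, $I_t(Y)$ and $P_{2t}(Z)$, for all $t$, $i$ and $\alpha$, and they are explicit sums of integrals over polytopes. The same holds for $\e^i$ and $j^i$ whenever the lengths are finite. The limits $\e^i_\alpha$ exist for every ideal invariant under the natural group action (Theorem~\ref{invariant}).
\item[(ii)] Theorem~\ref{takayama}: In characteristic zero, a description of the local cohomology of every invariant ideal in the three families, in terms of simplicial homology.
\item[(iii)] Theorem~\ref{charp}: In every positive characteristic, neither $\e^3(I_2(X))$ nor $j^3(I_2(X))$ exists for a $2\times 3$ matrix, although all the lengths are finite. So the limit of Dao and Monta\~no need not exist, even for the ideal of a smooth projective variety.
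\end{itemize}

For example, if the modules $\HH^i_\mm(R/I_t(X)^s)$ have finite length, as they do for $i<m+n-1$, then
\begin{equation}\label{intro}
\e^i(I_t(X))=\frac{(mn)!}{\prod_{k=1}^m(m-k)!\,(n-k)!}\ \sum_B\int (z_1\cdots z_m)^{n-m}\prod_{j<k}(z_j-z_k)^2\dd z .
\end{equation}
Here $B$ runs over the subsets of $\{2,\dots,m\}$ with $\sum_{b\in B}(2b-1)=i$, and the region of integration is
\[
1\gs z_1\gs\cdots\gs z_m\gs0,\qquad t-|B|-1+z_1\ls\sum_{a\notin B}z_a\ls t-|B| .
\]
For $i=0$ only $B=\emptyset$ occurs, and \eqref{intro} is the formula of \cite{JMV}. As in that paper, we do not evaluate the integrals in closed form.

The result in (ii) is modeled on Takayama's formula for monomial ideals \cite{Ta}. For generic and skew-symmetric matrices, the characters of the modules in question were found by Raicu \cite{Ra} and Perlman \cite{Pe}, and our theorem is another form of their results. Their work rests on the degeneration of a spectral sequence. Raicu and Weyman \cite[\S2.4]{RW} observed that the analogous spectral sequence does not degenerate for symmetric matrices. Similarly, Tchoudjem's Borel--Weil--Bott theorem for wonderful varieties of minimal rank \cite{Tc} does not cover complete quadrics. The main point of our proof is to determine the cancellations in the symmetric case. They change the leading term of the length, as Example~\ref{values} shows.

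Section~\ref{prelim} fixes the notation. In Section~\ref{admissible} we attach to each irreducible representation a finite complex that computes its multiplicity in local cohomology, and in Section~\ref{differential} we find the differential. The integral formulas follow in Section~\ref{mult}, by the passage from dimensions of representations to Riemann sums used in \cite{JMV}. Section~\ref{positive} deals with positive characteristic.

\section{Preliminaries}\label{prelim}

Until Section~\ref{positive} the field $K$ has characteristic zero. All the ideals considered are defined over $\mathbb Q$, so we may take $K=\mathbb C$.

\subsection{The three families}
Let $\Af$ be one of the spaces of matrices below, and let $R=K[\Af]$. The group $G$ acts by $x\mapsto gxh^T$ in the generic case and by $x\mapsto gxg^T$ otherwise.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 & G & m & \beta & \gamma & 1/c\\ \hline
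\text{generic } m\times n & \GL_m\times\GL_n & m & 2 & n-m & \prod_{k=1}^m(m-k)!\,(n-k)!\\
\text{symmetric } n\times n & \GL_n & n & 1 & 0 & 2^{-\binom n2}\prod_{k=1}^{n-1}k!\\
\text{skew-symmetric } n\times n & \GL_n & \lfloor n/2\rfloor & 4 & 2(n-2m) & \prod_{k=1}^{n-1}k!
\end{array}
\]
Thus $d=m+\beta\binom m2+\gamma m$. For $1\ls t\ls m$ we write $I_t$ for $I_t(X)$, $I_t(Y)$ or $P_{2t}(Z)$, and we put $I_{m+1}=0$ and $[m]=\{1,\dots,m\}$.

The \emph{shifted weight} of an irreducible representation of a general linear group is its highest weight plus $\rho$. We take $\rho=(m-1,m-2,\dots)$ in the generic and symmetric cases, and $\rho=(2m-1,2m-2,\dots)$ in the skew-symmetric case. Given $\ell=(\ell_1>\cdots>\ell_m)$, let $V_\ell$ be the irreducible $G$-module whose shifted weight has the following entries:
\begin{itemize}
\item generic: the $\ell_j$ for $\GL_m$, and the $\ell_j$ together with $-1,\dots,m-n$ for $\GL_n$;
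\item symmetric: the numbers $2\ell_j$;
\item skew-symmetric: the numbers $\ell_j$ and $\ell_j+1$, together with $-1$ if $n$ is odd.
\end{itemize}
We only consider those $\ell$ for which each list consists of distinct integers, and we call them \emph{weights}. If all the $\ell_j$ are $O(s)$, Weyl's dimension formula gives
\begin{equation}\label{weyl}
\dim V_\ell=W(\ell)+O(s^{d-m-1}),\qquad\text{where}\quad W(z)=c\prod_j|z_j|^\gamma\prod_{j<k}|z_j-z_k|^\beta .
\end{equation}
The grading of $R$ comes from the center of $G$. A copy of $V_\ell^*$ in any of our modules lies in degree $\sum\ell_j-\frac\beta2\binom m2$.

\subsection{Invariant ideals}
The following facts are from \cite{DEP,Ab,AD}; see also \cite[Section~4]{JMV}. We have $R=\bigoplus R_y$, over the partitions $y=(y_1\gs\cdots\gs y_m\gs0)$, where $R_y\cong V_\ell^*$ with $\ell_j=y_j+\frac\beta2(m-j)$. The module $R_y$ is generated by $f_y=\prod f_j^{\,y_j-y_{j+1}}$, where $f_j$ is the upper left $j$-minor, or $2j$-pfaffian. The invariant ideals are the sums of the $R_y$ over sets of partitions that are closed upwards in the componentwise order. We write $y\in I$ for $R_y\subseteq I$. Finally,
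\begin{equation}\label{powers}
y\in I_t^s\iff y_{k+1}+\cdots+y_m\gs s(t-k)\quad\text{for all } 0\ls k<t .
\end{equation}
We also allow \emph{extended} partitions $y=(\infty^l,y'')$. For these, $y\in I$ means that $(N^l,y'')\in I$ for $N\gg0$, and \eqref{powers} remains valid.

\subsection{Orbits and slices}
The $G$-orbits in $\Af$ are $\Sigma_0,\dots,\Sigma_m$, where $\overline{\Sigma}_l=V(I_{l+1})$. Put $\Af_l=\bigcup_{k\gs l}\Sigma_k$. Let $x_l$ be the identity matrix of size $l$, or the standard symplectic matrix of size $2l$. The block diagonal matrices $x_l\oplus\sigma$ form a slice $S_l$, transversal to $\Sigma_l$ at $x_l\oplus 0$. The map $G\times S_l\to\Af$ is smooth, so restriction to $S_l$ is exact on equivariant modules.

Let $G'_l\times G''_l\subseteq G$ be the group of block diagonal matrices, and $U_l$ the abelian group of block upper unitriangular matrices, with Lie algebra $\uu_l$. The stabilizer of $x_l\oplus0$ is $L_l\ltimes U_l$. Here $L_l=K_l\times G''_l$, and $K_l\subseteq G'_l$ is $\GL_l$, $\OO(l)$ or $\mathrm{Sp}_{2l}$. We have $\dim G'_l/K_l=l+\beta\binom l2$. The fiber of the canonical bundle of $\Sigma_l$ at $x_l\oplus0$ is $\chi_l\otimes\det\uu_l$, where $\chi_l$ is the character $\det^{l+1}$ of $\OO(l)$ in the symmetric case, and is trivial otherwise.

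The pair $(S_l,G_l'')$ belongs to the same family as $(\Af,G)$, so $K[S_l]=\bigoplus R''_{y''}$.

\begin{lemma}\label{slice}
If $I$ is an invariant ideal, then $R''_{y''}\subseteq I|_{S_l}$ if and only if $(\infty^l,y'')\in I$.
\end{lemma}
\begin{proof}
The function $f_{(N^l,y'')}$ restricts to $f_{y''}$, which gives one implication. On the open set $f_l\neq0$, the ideal $I$ is the pullback of $I|_{S_l}$ under the Schur complement map. This map pulls $f_j$ back to $f_{l+j}/f_l$, and the converse follows by clearing denominators.
\end{proof}

We use Kostant's theorem \cite{Ko} in the following form. Let $\uu$ be the upper right block of a general linear Lie algebra, and let $V$ be irreducible. Then $\HH^\bullet(\uu,V)$ has one irreducible summand for each way of splitting the shifted weight of $V$ into a first and a second list, of the sizes of the two diagonal blocks. The shifted weight of the summand is the juxtaposition of the two lists. Its cohomological degree is the number of pairs consisting of an entry of the first list and a larger entry of the second.

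\section{Admissible sets}\label{admissible}

Fix a weight $\ell$. For $B\subseteq[m]$ with $|B|=l$, list the complement as $a_{l+1}<\cdots<a_m$, and set
\begin{gather*}
y(B)=(\infty^l,y_{l+1},\dots,y_m),\qquad y_j=\ell_{a_j}-\tfrac\beta2(m-j),\\
\deg(B,\ell)=\sum_{b\in B}\big(1+\beta(b-1)\big)+\gamma\,|\{j:\ell_j<0\}| .
\end{gather*}
We call $B$ \emph{admissible} if it contains every $j$ with $\ell_j<0$ and, in the symmetric case, if also
\begin{equation}\label{parity}
2\ell_p\equiv r_p\ \ (p\notin B),\qquad 2\ell_p\equiv r_p+p+1\ \ (p\in B)\pmod 2,
\end{equation}
where $r_p=|\{a\notin B:a>p\}|$. If $B$ is admissible, then $y(B)$ is an extended partition.

We consider the following \emph{moves} on $B$.
\begin{itemize}
\item Move $0$ inserts or deletes the element $1$. It is available when $\ell_1\gs0$.
\item Move $k\gs1$ exchanges $2k$ and $2k+1$. It is available only in the symmetric case, when $2k+1\ls m$, $\ell_{2k+1}\gs0$, and exactly one of $2k$ and $2k+1$ is in $B$.
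\end{itemize}
A move is \emph{raising} if it inserts $1$ or replaces $2k$ by $2k+1$.

\begin{lemma}\label{moves}
Moves preserve admissibility. If $B$ and $B'$ are admissible, then $B'$ is obtained from $B$ by a raising move if and only if $y(B)\ls y(B')$ and $\deg(B',\ell)=\deg(B,\ell)+1$.
\end{lemma}
\begin{proof}
For $p=1$ the two conditions in \eqref{parity} coincide. Next suppose that exactly one of $p,p+1$ is in $B$, and put $r=r_{p+1}$. Then \eqref{parity} requires $(2\ell_p,2\ell_{p+1})$ to be congruent to $(r+p,r)$ if $p\in B$, and to $(r,r+p)$ if $p+1\in B$. So exchanging $p$ and $p+1$ preserves \eqref{parity} exactly when $p$ is even. This proves the first statement.

Put $a_j=0$ for $j\ls|B|$. Then $y(B)\ls y(B')$ means that $a_j\gs a'_j$ for all $j$. Up to a constant, $\deg(B,\ell)$ is $-\sum_j h(a_j)$, where $h(0)=0$ and $h(a)=1+\beta(a-1)$ for $a\gs1$. Hence the degrees differ by one exactly when $a_j\ne a_j'$ for a single $j$, and either $(a_j,a_j')=(1,0)$, or $\beta=1$ and $(a_j,a'_j)=(p+1,p)$ with $p\gs 1$. In the last case $p$ is even, as we have just seen.
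\end{proof}

For an invariant ideal $I$, let
\[
\Delta_\ell(I)=\{B\text{ admissible}: y(B)\notin I\}.
\]

\begin{prop}\label{complex}
There is a chain complex $C$ with a basis $e_B$ indexed by the admissible sets, with $e_B$ in degree $\deg(B,\ell)$, that has the following properties. For each invariant ideal $I$, the $e_B$ with $B\in\Delta_\ell(I)$ span a subcomplex $C(I)$. For invariant ideals $I\subseteq J$, the multiplicity of $V_\ell^*$ in $\HH^i_\mm(J/I)$ is $\dim \HH_i\big(C(I)/C(J)\big)$. Moreover, only representations of the form $V_\ell^*$ occur in $\HH^i_\mm(J/I)$.
\end{prop}
\begin{proof}
We work in the category of $G$-equivariant $R$-modules. It is locally noetherian, and we first apply Gabriel's structure theory \cite{Ga} to its injective objects.

By the Artin--Rees lemma, the modules supported on $\overline\Sigma_{l-1}$ are stable under essential extensions. The quotient by this subcategory consists of the equivariant quasi-coherent sheaves on $\Af_l$. There, the coherent sheaves supported on $\Sigma_l$ have finite length, and the simple ones are the homogeneous bundles $\mc V_\tau$ whose fiber $\tau$ is an irreducible $L_l$-module. Hence every injective is a direct sum of indecomposable modules $E(l,\tau)$. Such a module is supported on $\overline\Sigma_l$, has no sections supported on $\overline\Sigma_{l-1}$, and restricts on $\Af_l$ to the injective hull of $\mc V_\tau$. Restriction to $\Af_l$ preserves minimal injective resolutions.

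Let $M=J/I$. Every map $M\to E(l,\tau)$ factors through some $M/I_{l+1}^kM$, and the dimension of $\Hom(M/I^k_{l+1}M,E(l,\tau))$ is the number of composition factors $\mc V_\tau$ of this quotient on $\Af_l$. So $\dim\Hom(M,E(l,\tau))$ is the multiplicity of $\tau$ in $M|_{S_l}$. By Lemma~\ref{slice},
\begin{equation}\label{hom}
\dim\Hom(R/I,E(l,\tau))=\begin{cases}1&\text{if }\tau=R''_{y''}\text{ with }(\infty^l,y'')\notin I,\\0&\text{otherwise.}\end{cases}
\end{equation}

Now let $V$ be any irreducible $G$-module, let $\omega$ be the module of $d$-forms on $\Af$, and let $\mc E^\bullet$ be a minimal injective resolution of $\omega\otimes V^*$. By local duality, the multiplicity of $V^*$ in $\HH^i_\mm(M)$ is the dimension of
\[
\big(\Ext^{d-i}_R(M,\omega)\otimes V^*\big)^G=\HH^{d-i}\big(\Hom(M,\mc E^\bullet)\big).
\]
Put $C_i=\Hom(R,\mc E^{d-i})$ and $C(I)_i=\Hom(R/I,\mc E^{d-i})$, and fix a decomposition of each $\mc E^j$ into indecomposables. By \eqref{hom}, $C$ has one basis element for each summand $E(l,R''_{y''})$, and $C(I)$ is spanned by those with $(\infty^l,y'')\notin I$. It remains to list these summands.

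The multiplicity of $E(l,\tau)$ in $\mc E^{d-i}$ is the dimension of the equivariant Ext group
\[
\Ext^{d-i}_{\Af_l}(\mc V_\tau,\omega\otimes V^*)
=\big(\tau^*\otimes\chi_l\otimes\det\uu_l\otimes \HH^{\dim\Sigma_l-i}(\uu_l,V^*)\big)^{L_l}.
\]
The equality is duality for the smooth closed subvariety $\Sigma_l\subseteq\Af_l$, followed by the identification of equivariant cohomology on an orbit with the cohomology of the stabilizer. By Poincar\'e duality for $\uu_l$, this space is dual to
\[
\big(\tau\otimes\chi_l\otimes \HH^{k}(\uu_l,V)\big)^{L_l},\qquad k=i-l-\beta\tbinom l2 .
\]
Take $\tau=R''_{y''}$ and apply Kostant's theorem. An irreducible $G_l'$-module contains $\chi_l$ at most once. It does so exactly when its highest weight has the form $(\mu,\mu)$ in the generic case, has all entries congruent to $l+1$ modulo $2$ in the symmetric case, and has the form $(\mu_1,\mu_1,\dots,\mu_l,\mu_l)$ in the skew-symmetric case.

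So a summand contributes exactly when $V=V_\ell$ for a weight $\ell$, the first list consists of the entries coming from the $\ell_b$ with $b$ in an admissible $l$-set $B$, and $(\infty^l,y'')=y(B)$. In the symmetric case, the parity conditions on the two lists are \eqref{parity}. Each pair $a<b$ with $a\notin B$ and $b\in B$ contributes $\beta$ to $k$, and each negative $\ell_b$ contributes a further $\gamma$. There are $\sum_{b\in B}(b-1)-\binom l2$ such pairs, so $i=\deg(B,\ell)$.
\end{proof}

Apply the proposition to the ideal spanned by the $R_y$ with $y\not\ls y(B')$. It shows that $\partial e_{B'}$ involves only the $e_B$ with $y(B)\ls y(B')$. By Lemma~\ref{moves},
\[
\partial e_{B'}=\sum_B c(B,B')\,e_B,
\]
where the sum is over the sets $B$ from which $B'$ is obtained by a raising move.

\section{The differential}\label{differential}

We now show that no coefficient $c(B,B')$ vanishes. The pattern is suggested by the cellular chain complexes of real flag manifolds \cite{Koc}, but the proof is algebraic. Its core is a lemma on Lie algebra cohomology.

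Let $n=l+N$ with $l,N\gs1$. Let $V$ be an irreducible $\GL_n$-module of highest weight $(v_1,\dots,v_n)$, and let $\chi$ be any character of $H=\OO(l)\times\OO(N)$. The matrix units $e_{ab}$ with $a\ls l<b$ form a basis of $\uu$; let $\theta_{ab}$ be the dual basis. On $P=\bigwedge^\bullet\uu^*\otimes V$ define
\[
\delta_0=\sum\theta_{ab}\otimes e_{ab},\qquad\delta_1=\sum\theta_{ab}\otimes e_{ba},
\]
where $\theta_{ab}$ acts by exterior multiplication. Then $\DD=(P\otimes\chi)^H$, with differential $\delta_0-\delta_1$, is a relative Chevalley--Eilenberg complex of the symmetric pair $(\mathfrak{so}_n,\mathfrak{so}_l\times\mathfrak{so}_N)$.

Decompose $P$ into isotypic components under $\GL_l\times\GL_N$. This gives $\DD=\bigoplus\DD_{\mu,\nu}$, where the \emph{type} $(\mu,\nu)$ is the highest weight. Order the types by declaring $(\mu,\nu)\ls(\mu',\nu')$ when $\mu\gs\mu'$ and $\nu\ls\nu'$ componentwise. The operator $\delta_0$ preserves types. By Pieri's rule, $\delta_1$ removes two boxes from $\mu$ and adds two to $\nu$, so it strictly raises types. Hence every order-convex set $\Omega$ of types defines a subquotient complex $\DD_\Omega$. Filtering by $|\nu|$ gives a spectral sequence that starts with the $\delta_0$-cohomology of $\DD_\Omega$.

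By Kostant's theorem, $\HH^\bullet(\uu,V)$ has one summand for each $l$-subset $B\subseteq[n]$, which records the positions of the first list. Call $B$ \emph{spherical} if this summand contains $\chi$; it then does so exactly once. The $\delta_0$-cohomology of $\DD_\Omega$ has a basis indexed by the spherical sets whose type lies in $\Omega$.

\begin{lemma}\label{edge}
Let $B$ and $B'$ be spherical sets such that $B'$ is obtained from $B$ by replacing $p$ with $p+1$. Suppose that $\Omega$ is convex, and contains the types of $B$ and $B'$ but of no other spherical set. Then $\DD_\Omega$ is exact.
\end{lemma}
\begin{proof}
If $\Omega'\subseteq\Omega$ both satisfy the hypothesis, then $\DD_{\Omega'}$ is obtained from $\DD_\Omega$ by passing to a subcomplex and then to a quotient. The pieces discarded have no $\delta_0$-cohomology, so they are exact. Intersections of convex sets are convex, and therefore the assertion does not depend on $\Omega$.

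We use induction on $n$. If $n=2$, the two types are $(v_1,v_2)$ and $(v_2-1,v_1+1)$. Both are spherical, so $v_1-v_2$ is odd. Then $e_{12}-e_{21}$ is invertible on $V$, and $\DD$ is exact.

Let $n\gs3$. The statement has two symmetries, each of which replaces $V$ by $V^*$ and may change $\chi$.
\begin{itemize}
\item[(a)] Dualize, and use $\bigwedge^k\uu\cong\bigwedge^{lN-k}\uu^*\otimes\det\uu$. This reverses the order of types, and sends $B$ to $\{n+1-b:b\in B\}$.
\item[(b)] Apply $g\mapsto (g^T)^{-1}$ and exchange the two blocks. This preserves the order of types, and sends $B$ to $\{n+1-a:a\notin B\}$.
\end{itemize}
One of $1$ and $n$ lies outside $\{p,p+1\}$, and by (a) we may assume that $1$ does. The composite of (a) and (b) takes complements, so we may also assume that $1\in B\cap B'$. In particular $l\gs2$.

Write $\nu(B)$ for the second component of the type of $B$, and choose
\[
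\Omega=\{(\mu,\nu):\nu(B)\ls\nu\ls\nu(B')\}.
\]
No other $l$-subset has its type in $\Omega$, since no entry of the shifted weight of $V$ lies strictly between the $p$th and the $(p+1)$st.

The largest eigenvalue of $e_{11}$ on $P$ is $v_1$. Its eigenspace is $P'=\bigwedge^\bullet\uu'^*\otimes V'$, where $\uu'$ is spanned by the $e_{ab}$ with $a\gs2$, and $V'$ is the irreducible $\GL_{n-1}$-module of highest weight $(v_2,\dots,v_n)$. Let $\DD'$ be the complex formed from $P'$ and the restriction of $\chi$ to $\OO(l-1)\times\OO(N)$. The projection $P\to P'$ kills every multiple of $\theta_{1b}$ and is equivariant for $\GL_{l-1}\times\GL_N$. So it commutes with $\delta_0$ and $\delta_1$ and preserves $\nu$. It therefore induces a map of complexes $\DD_\Omega\to\DD'_\Omega$, where $\DD_\Omega'$ is defined by the same condition on $\nu$.

On $\HH^\bullet(\uu,V)$ this map is the projection to the $v_1$-eigenspace of $e_{11}$. The summands indexed by $B$ and $B'$ have $\mu_1=v_1$, and they map onto the summands indexed by $B\setminus\{1\}$ and $B'\setminus\{1\}$. A nonzero $\OO(l)$-eigenvector in an irreducible $\GL_l$-module has a nonzero component along the highest weight vector, because the product of the lower triangular group with $\OO(l)$ is dense in $\GL_l$. Hence the two spherical classes have nonzero images. Thus $\DD_\Omega\to\DD'_\Omega$ is an isomorphism on $\delta_0$-cohomology, and so it is a quasi-isomorphism. By induction, $\DD_\Omega'$ is exact.
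\end{proof}

\begin{prop}\label{nonzero}
If $B$ is admissible and $B'$ is obtained from $B$ by a raising move, then $c(B,B')\neq0$.
\end{prop}
\begin{proof}
In the generic and skew-symmetric cases only move $0$ exists, so $e_B$ and $e_{B'}$ span a direct summand of $C$. If $c(B,B')=0$, then $C=C(0)$ has homology in two degrees. This is impossible, since $\HH^i_\mm(R)=0$ for $i\ne d$.

Assume from now on that we are in the symmetric case. Put $l=|B|$ and $y=y(B)$.

\smallskip
\emph{Move $0$.} Let $k=l+1$, so that $2\ell_1=2y_k+n-k$. Let $M=J/I$ be the subquotient of $R$ formed by the $R_x$ with $x_k\gs y_k$ and $x_j=y_j$ for $j>k$. Then $\Delta_\ell(I)\setminus\Delta_\ell(J)=\{B,B'\}$. So it suffices to show that $V_\ell^*$ does not occur in $\HH^\bullet_\mm(M)$.

Let $\mc Q$ and $\mc R$ be the tautological quotient bundle and subbundle on the Grassmannian of rank $k$ quotients of $(K^n)^*$. By \cite[\S2.3]{RW} and local duality, $\HH^\bullet_\mm(M)$ is, up to a shift in $\bullet$, the cohomology of
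\[
(\det\mc Q)^{2y_k-k-1}\otimes\Sym(\Sym^2\mc Q^*)\otimes \mathbb S_{(2y_{k+1},\dots,2y_n)}\mc R ,
\]
where $\mathbb S$ denotes a Schur functor. Consider any irreducible summand of this bundle. After adding $\rho$, the entries of its weight on $\mc Q$ are at most $2y_k+n-k-2$, and those on $\mc R$ are at most $2y_k+n-k-1$. None of them equals $2\ell_1$. By Bott's theorem, $V_\ell^*$ does not occur.

\smallskip
\emph{The other moves.} Now $|B'|=l$. Write $\Sigma,S,L,U,\uu$ for $\Sigma_l,S_l,L_l,U_l,\uu_l$, and put $V=V_\ell$ and $N=n-l$. Let $M$ be the subquotient of $R$ formed by the $R_x$ with $y_j(B)\ls x_j\ls y_j(B')$ for all $j>l$. It is supported on $\overline\Sigma$, and $M|_S$ is the sum of the corresponding $R''_{x''}$.

Restricting $\mc E^\bullet$ to $\Af_l$ kills exactly the basis elements indexed by sets with fewer than $l$ elements. Hence the two-term complex $Ke_{B'}\to Ke_B$ computes the equivariant groups $\Ext^\bullet_{\Af_l}(M,\omega\otimes V^*)$. We must show that they vanish. On $\Af_l$ the module $M$ is filtered by vector bundles on $\Sigma$. So, up to a shift, these groups are
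\[
\HH^\bullet(\Af_l,\mc F\otimes V^*)^G,\qquad\text{where }\mc F=\mc Ext^{\operatorname{codim}\Sigma}(M,\omega).
\]
Note that $\mc F|_S=(M|_S)^*\otimes\chi_l\otimes\det\uu$.

The map $\pi\colon G\times_LS\to\Af_l$ is smooth and has affine source. Over $\Sigma$ it is the bundle $G/L\to G/(L\ltimes U)$, whose fiber is an affine space. Filter $\mc F$ by vector bundles on $\Sigma$ and apply the Poincar\'e lemma. This shows that the relative de Rham complex $\pi_*\Omega^\bullet_\pi\otimes\mc F$ is a resolution of $\mc F$, and its terms have no higher cohomology.

The vertical tangent space of $\pi$ at $(1,x_l\oplus\sigma)$ has the basis
\[
\xi_{ab}(\sigma)=e_{ab}-\sum_{b'>l}\sigma_{bb'}\,e_{b'a}\qquad(a\ls l<b),
\]
since these elements annihilate $x_l\oplus\sigma$. Their brackets lie in the Lie algebra of $L$, and the vector fields they define on $G\times S$ kill the coordinates $\sigma_{bb'}$. The sheaf $\mc F$ is a subquotient of the local cohomology of $\omega$ along $\Sigma$, whose pullback to $G\times S$ is computed by the \v Cech complex on these coordinates. So the vector fields act trivially on $\mc F|_S$. Taking invariant sections, we find that our groups are the cohomology of
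\[
\Big(\bigwedge\nolimits^{\!\bullet}\uu^*\otimes V^*\otimes\mc F|_S\Big)^L,\qquad\text{with differential }\sum\theta_{ab}\otimes\xi_{ab}(\sigma).
\]

Dualizing as in (a) above gives $\big(P\otimes\chi_l\otimes M|_S\big)^L$, with the differential given by the same formula up to sign. With $K[S]$ in place of $M|_S$, this is the space of $L$-equivariant polynomial maps $S\to P\otimes\chi_l$. Evaluation at $\sigma=1$ takes the part coming from $R''_{x''}$ isomorphically onto $\bigoplus_\mu\DD_{\mu,2x''}$, where $\chi=\chi_l$, and it turns the differential into $\delta_0-\delta_1$. So our complex is $\DD_\Omega$ with $\Omega=\{\nu(B)\ls\nu\ls\nu(B')\}$. It is exact by Lemma~\ref{edge}.
\end{proof}

Different moves involve disjoint elements of $[m]$. So the moves divide the admissible sets into \emph{cubes}. Each cube $\mc K$ has a lowest vertex $B_{\mc K}$, and its vertices correspond to the subsets of the set of available moves. In this way $\Delta_\ell(I)\cap\mc K$ becomes a simplicial complex, possibly void.

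\begin{thm}\label{takayama}
Let $I\subseteq J$ be invariant ideals. Then $\HH^i_\mm(J/I)$ is a direct sum of modules $V^*_\ell$, and the multiplicity of $V_\ell^*$ is
\[
\sum_{\mc K}\dim\widetilde{\HH}_{\,i-1-\deg(B_{\mc K},\ell)}\big(\Delta_\ell(I)\cap\mc K,\ \Delta_\ell(J)\cap\mc K;\ K\big).
\]
Here homology is computed from the augmented chain complexes.
\end{thm}
\begin{proof}
The complex $C$ is the direct sum of its parts indexed by the cubes. Divide each $c(B,B')$ by the corresponding sign in the simplicial boundary map. We obtain nonzero numbers on the edges of a cube, and since $\partial^2=0$, their products along the two paths around any square agree. So they can all be made equal to $1$ by rescaling the $e_B$. Now apply Proposition~\ref{complex}.
\end{proof}

\begin{cor}\label{bounds}
Suppose that $V_\ell^*$ occurs in $\HH^i_\mm(J/I)$.
\begin{itemize}
\item[(a)] If $I$ and $J$ are generated by modules $R_x$ with $x_1\ls N$, then $\ell_1<N+2m-1$.
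\item[(b)] If $\ell_m<0$, then $i\gs1+\beta(m-1)+\gamma$ and $\HH^i_\mm(J/I)$ has infinite length.
\end{itemize}
Consequently, $\HH^i_\mm(J/I)$ has finite length if and only if no weight with $\ell_m<0$ occurs in it. In that case it is concentrated in nonnegative degrees.
\end{cor}
\begin{proof}
(a) Membership of $y$ in $I$ or $J$ depends only on the numbers $\min\{y_j,N\}$. If $\ell_1\gs N+2m-1$ and $1\notin B$, then $y_{|B|+1}(B)\gs N$. So $\Delta_\ell(I)$ and $\Delta_\ell(J)$ are stable under move $0$, and all the complexes are cones.

(b) Every admissible set contains $m$, which gives the bound on $i$. Subtracting a positive integer from $\ell_m$ changes none of the data in Theorem~\ref{takayama}, so infinitely many weights occur.
\end{proof}

\section{Multiplicities of determinantal varieties}\label{mult}

The degree $\deg(B,z)$ and the available moves make sense for any real vector $z$ in place of $\ell$. Fix $1\ls t\ls m$ and $\alpha\gs0$. For $B\subseteq[m]$, set
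\[
\varphi_B(z)=\sum_{a\notin B}z_a-(t-|B|),
\]
and let $\mc P^i_B\subseteq\mathbb R^m$ be the bounded region defined by
\[
1\gs z_1\gs\cdots\gs z_m,\qquad z_a\gs0\ \ (a\notin B),\qquad \sum z_j\gs-\alpha,\qquad\deg(B,z)=i .
\]
Let $B^*=B^*(z)$ be obtained from $B$ by the available move that changes $\varphi_B(z)$ the least in absolute value. In the generic and skew-symmetric cases, this just inserts or deletes $1$. In the symmetric case one compares $1-z_1$ with the gaps $z_{2k}-z_{2k+1}$ of the available moves $k\gs1$. Ties occur only on a set of measure zero.

Let $\nu_B$ be the measure on the hyperplane $\varphi_B=0$ that becomes Lebesgue measure when one coordinate $z_a$ with $a\notin B$ is forgotten. Recall the function $W$ from \eqref{weyl}.

\begin{thm}\label{main}
Assume that $K$ has characteristic zero, and let $I$ be $I_t(X)$, $I_t(Y)$ or $P_{2t}(Z)$, with $1\ls t\ls m$. For every $i\gs0$ and $\alpha\gs0$ the limits $j^i_\alpha(I)$ and $\e^i_\alpha(I)$ exist, and:
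\begin{itemize}
\item[(i)] \quad$\displaystyle j^i_\alpha(I)=(d-1)!\sum_{|B|<t}(t-|B|)\int\limits_{\mc P^i_B\cap\{\varphi_B=0\}}W(z)\dd\nu_B\,;$\medskip
\item[(ii)] \quad$\displaystyle \e^i_\alpha(I)=d!\sum_{|B|<t}\ \ \int\limits_{\mc P^i_B\cap\{\varphi_B<0<\varphi_{B^*}\}}W(z)\dd z\,.$\medskip
\item[(iii)] If the modules $\HH^i_\mm(R/I^s)$ have finite length for $s\gg0$, then $\e^i(I)$ exists, equals $\e^i_\alpha(I)$ for all $\alpha$, and is rational. The parts of the regions with $z_m<0$ then contribute nothing. The same holds for $\HH^i_\mm(I^s/I^{s+1})$ and $j^i(I)$. Both families have finite length if $i<m+n-1$, $i<n$ or $i<2n-3$, for $X$, $Y$ or $Z$ respectively.
\end{itemize}
\end{thm}
\begin{proof}
By \eqref{powers}, the ideal $I^s$ is generated by modules $R_x$ with $x_1\ls s$. So by Corollary~\ref{bounds}(a), only weights with $\ell_1<s+2m$ occur in the modules under study. Together with the lower bound on the degree, this makes all the $\ell_j$ of size $O(s)$. Each weight has multiplicity at most $2^m$, so it contributes $O(s^{d-m})$ to the length. We may therefore discard $O(s^{m-1})$ weights in (ii), and $O(s^{m-2})$ weights in (i).

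For a fixed $B$, the weights satisfying the congruences required for admissibility form one coset of $\ZZ^m$, apart from those excluded near the hyperplanes $\ell_j=\ell_{j+1}$ and $\ell_j=0$.

Suppose that $\ell_1\ls s$. Then all finite entries of $y(B)$ are at most $s$, so the strongest condition in \eqref{powers} is the one with $k=|B|$. Hence
\begin{equation}\label{threshold}
B\in\Delta_\ell(I^s)\iff\psi(B)<0,\qquad\text{where }\psi(B)=\sum_{j>|B|}y_j(B)-s(t-|B|).
\end{equation}
Note that $\psi(B)-s\,\varphi_B(\ell/s)$ is a constant depending only on $|B|$, and that $\psi(B)\gs0$ if $|B|\gs t$.

\smallskip
(ii) We discard the weights with $\ell_1>s$. On a cube $\mc K$, a raising move increases $\psi$ by a nonnegative amount that depends only on the move. This amount is $\ell_{2k}-\ell_{2k+1}$ for move $k\gs1$, and $s-\ell_1+O(1)$ for move $0$. Thus $\Delta=\Delta_\ell(I^s)\cap\mc K$ is a threshold complex, and its homology is found by the usual argument for shifted complexes \cite{BK}.

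Let $v$ be a move with the least increase. The faces $F$ with $F\cup\{v\}\in\Delta$ form a cone. Every other face of $\Delta$ is maximal, by the choice of $v$. So the reduced homology of $\Delta$ has a basis indexed by those other faces.

By Theorem~\ref{takayama}, the multiplicity of $V^*_\ell$ in $\HH^i_\mm(R/I^s)$ is therefore the number of admissible sets $B$ of degree $i$ such that $\psi(B)<0$, and such that applying $v$ to $B$ gives a set with $\psi\gs0$. Outside a bounded neighborhood of finitely many hyperplanes, the weights counted for $B$ are the points of a coset of $\ZZ^m$ such that $\ell/s$ lies in the region of integration. By \eqref{weyl}, the length divided by $s^d$ is, up to $o(1)$, a sum of Riemann sums for the integrals in (ii).

\smallskip
(i) Put $\Theta=\Delta_\ell(I^{s+1})\setminus\Delta_\ell(I^s)$. We first dispose of the weights with $s<\ell_1<s+2m$. If $t<m$ and $\Theta\neq\emptyset$, then by \eqref{powers} a sum of at least two entries of $\ell$ is within $O(1)$ of $s(t-k)$ for some $k$. Only $O(s^{m-2})$ weights satisfy both conditions. If $t=m$, then $\Theta$ consists of the admissible $B\ne[m]$ with $\ell_{a_m}=s$. For $\ell_1>s$ this set is stable under move $0$, so the relative homology vanishes.

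Now let $\ell_1\ls s$. By \eqref{threshold}, an admissible set $B$ lies in $\Theta$ exactly when
\[
\psi(B)\in\{0,1,\dots,t-|B|-1\}.
\]
For each $B$ with $|B|<t$, this describes $t-|B|$ parallel lattice hyperplanes. Distinct sets $B$ give non-parallel hyperplanes, so after discarding $O(s^{m-2})$ weights we have $|\Theta|\ls1$. If $\Theta=\{B\}$, then $V_\ell^*$ occurs once, in degree $\deg(B,\ell)$.

By \eqref{weyl}, each of the $t-|B|$ hyperplanes gives a Riemann sum for $\int W\dd\nu_B$. The hyperplane $\varphi_B=0$ is one of the walls defining $\mc P^i_B$ only if $t=m$ and $B=\{2,\dots,m\}$. In that case the weights counted are exactly those with $\ell_1=s$, and the conclusion is the same.

\smallskip
(iii) This follows from Corollary~\ref{bounds}. For $\alpha=0$ the regions are, up to sets of measure zero, finite unions of rational polytopes on which $W$ is a polynomial with rational coefficients.
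\end{proof}

When only move $0$ is present, it is easy to say which degrees occur. The case $t=m$ is in \cite{Li}.

\begin{cor}
Let $I$ be $I_t(X)$ or $P_{2t}(Z)$ with $t<m$. Consider the expressions
\[
i=\sum_{b\in B}\big(1+\beta(b-1)\big)+\gamma k,
\]
where $k\gs0$, and $B\subseteq\{2,\dots,m\}$ has fewer than $t$ elements and contains the $k$ largest elements of $[m]$. If $i$ has no such expression, then $\HH^i_\mm(R/I^s)=0$ for all $s$. If it has one, then $\e^i_\alpha(I)>0$ for all $\alpha\gs0$. The modules $\HH^i_\mm(R/I^s)$ have finite length for $s\gg0$ if and only if $i$ has no such expression with $k\gs1$.
\end{cor}
\begin{proof}
By Theorem~\ref{takayama}, each copy of $V_\ell^*$ comes from a set $B\in\Delta_\ell(I^s)$ with $1\notin B$. This gives an expression in which $k$ is the number of negative entries of $\ell$.

Conversely, given $B$ and $k$, put $l=|B|$ and choose $\theta$ with $\frac{t-l-1}{m-l-1}<\theta<\frac{t-l}{m-l}$. Take a strictly decreasing $z$ whose first $m-k$ entries are close to $\theta$, and whose last $k$ entries are negative and close to $0$. It is an interior point of the region in Theorem~\ref{main}(ii). The last statement follows from Corollary~\ref{bounds}.
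\end{proof}

The existence of the limits $\e^i_\alpha$ does not depend on the particular form of \eqref{powers}.

\begin{thm}\label{invariant}
Assume that $K$ has characteristic zero, and let $I\neq0$ be any invariant ideal. Then $\e^i_\alpha(I)$ exists for all $i$ and $\alpha\gs0$, and it is rational if $\alpha$ is. If the modules $\HH^i_\mm(R/I^s)$ have finite length for $s\gg0$, then $\e^i(I)$ exists and is rational.
\end{thm}
\begin{proof}
The semigroup $\{(y,s):y\in I^s\}$ is finitely generated. Indeed, its semigroup ring is the ring of invariants of the Rees algebra of $I$ under a maximal unipotent subgroup of $G$, and such rings are finitely generated \cite{Gro}. Hence its projections
\[
\Gamma_l=\{(y'',s):(\infty^l,y'')\in I^s\}
\]
are finitely generated too. Each $\Gamma_l$ generates $\ZZ^{m-l+1}$ as a group, so it contains a translate of the set of lattice points of its cone.

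It follows that, outside a bounded neighborhood of finitely many hyperplanes, an admissible $l$-set $B$ lies in $\Delta_\ell(I^s)$ exactly when $((\ell_a)_{a\notin B},s)$ is outside this cone. By Theorem~\ref{takayama}, the multiplicity of $V^*_\ell$ then depends only on the class of $\ell$ modulo $\ZZ^m$, and on the cell containing $\ell/s$ in a fixed rational hyperplane arrangement. Corollary~\ref{bounds}(a) gives $\ell_1=O(s)$. We conclude with Riemann sums, as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{example}\label{values}
Table~\ref{tab} lists some values obtained from Theorem~\ref{main}. All the modules involved have finite length. The first row is known from \cite{Ke,Li}.

Consider $I_2(Y)$ with $n=3$, which defines the Veronese surface, and let $i=2$. Only $B=\{2\}$ contributes, and
\[
\e^2(I_2(Y))=6!\cdot4\int\limits_{\substack{1\gs z_1\gs z_2\gs z_3\gs0\\ z_1+z_3<1<z_1+z_2}}\prod_{j<k}(z_j-z_k)\dd z=8-\frac32=\frac{13}2 .
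\]
The inequality $1<z_1+z_2$ records the cancellation between $\{2\}$ and $\{3\}$ provided by Lemma~\ref{edge}. Without it the value would be $8$.

\begin{table}[ht]
\caption{Some higher multiplicities in characteristic zero}\label{tab}
\centering
\begin{tabular}{ccccc}
\hline\hline
$I$ & size & $i$ & $j^i(I)$ & $\e^i(I)$\\ \hline
$I_2(X)$ & $2\times3$ & 3 & 5 & 5\\
$I_2(X)$ & $3\times3$ & 1 & $3/2$ & 0\\
$I_2(X)$ & $3\times3$ & 3 & 21 & 21\\
$I_2(X)$ & $3\times4$ & 3 & $693/8$ & $693/8$\\
$I_2(X)$ & $3\times4$ & 5 & $43/16$ & $43/16$\\
$I_2(Y)$ & $3\times3$ & 1 & $3/2$ & 0\\
$I_2(Y)$ & $3\times3$ & 2 & 8 & $13/2$\\
$P_4(Z)$ & $6\times6$ & 5 & 143 & 143\\ \hline
\end{tabular}
\end{table}
\end{example}

\section{Positive characteristic}\label{positive}

The formulas of \cite{JMV} for $j^0$ and $\e^0$ hold over every field. In higher degrees even the existence of the limits depends on the characteristic. The underlying cause is the additional cohomology of line bundles on the flag variety of $\mathrm{SL}_3$ in characteristic $p$, studied by Griffith \cite{Gr}. We give a direct argument.

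\begin{thm}\label{charp}
Let $K$ be a field of characteristic $p>0$, and let $I=I_2(X)$ for a generic $2\times3$ matrix $X$. Then the lengths
\[
h(s)=\lambda\big(\HH^3_\mm(R/I^s)\big),\qquad g(s)=\lambda\big(\HH^3_\mm(I^s/I^{s+1})\big)
\]
are finite, and neither $h(s)/s^6$ nor $g(s)/s^5$ converges.
\end{thm}
\begin{proof}
Throughout, $q$ denotes a power of $p$. A subscript $0$ indicates the corresponding quantity in characteristic zero. By the first row of Table~\ref{tab}, $h_0(s)\sim s^6/144$. The long exact sequence of local cohomology gives
\begin{equation}\label{les}
h(s+1)\ls h(s)+g(s).
\end{equation}

\emph{Step 1: $g$ is finite and nondecreasing, and $g(q-1)\sim q^5/24$.}
Let $\mc Q$ be the cokernel of the Euler map $\mc O(-1)\to\mc O^3$ on $\PP^2$. The ideal $I$ defines the Segre variety $\PP^1\times\PP^2$, whose conormal bundle is $\Omega_{\PP^1}\boxtimes\Omega_{\PP^2}=\mc O(-2)\boxtimes\mc Q(-2)$. Therefore
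\[
\HH^3_\mm(I^s/I^{s+1})=\bigoplus_{e\in\ZZ}\HH^2\big(\PP^1\times\PP^2,\ \mc O(-e)\boxtimes(\Sym^s\mc Q)(-e)\big).
\]
We use the exact sequence
\begin{equation}\label{euler}
0\to K[u]_{s-1}\otimes\mc O(-1)\to K[u]_s\otimes\mc O\to\Sym^s\mc Q\to0,
\end{equation}
where $u=(u_1,u_2,u_3)$, and the first map is multiplication by $\sum u_iv_i$ for coordinates $v_i$ on $\PP^2$. By the K\"unneth formula,
\[
g(s)=\sum_{b\gs0}(b+1)\,\kappa(s-1,b),\qquad\text{where }\kappa(s-1,b)=\dim\HH^1\big((\Sym^s\mc Q)(-b-2)\big).
\]
By \eqref{euler}, $\kappa(a,b)$ is the dimension of the kernel of $\sum u_iv_i$ on $K[u]_a\otimes E_b$. Here $E_b=\HH^2(\mc O(-b-3))$ is the space of inverse polynomials of \emph{order} $b$ in $v$, where $(v_1v_2v_3)^{-1}$ has order $0$. Multiplication by $u_1$ shows that $\kappa(a,b)\ls\kappa(a+1,b)$. So $g$ is nondecreasing.

Suppose that $s=q-1$, or that the characteristic is zero. Then all the $\binom sk$ are nonzero in $K$, so $(\Sym^s\mc Q)^*\cong(\Sym^s\mc Q)(-s)$. By Serre duality,
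\[
\dim\HH^j\big((\Sym^s\mc Q)(-b-2)\big)=\dim\HH^{2-j}\big((\Sym^s\mc Q)(b-1-s)\big).
\]
By \eqref{euler}, the right side vanishes for $j=1$ if $b\gs s$, and for $j=2$ if $b<s$. The left side vanishes for $j=0$. Computing Euler characteristics, we get
\begin{equation}\label{kappa}
\kappa(s-1,b)=\tfrac12(s+1)(b+1)\max\{s-b,0\}.
\end{equation}
Summing over $b$ completes Step 1. By \eqref{les}, $h$ is finite as well.

\smallskip
\emph{Step 2: $\limsup h(s)/s^6>1/144$.}
Let $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ be the rows of $X$, and put $\xi=\sum x_iT_i$ and $\zeta=\sum y_iT_i$. The ideal $I$ is of linear type \cite{Hu}, and its Rees algebra is the complete intersection $R[T_1,T_2,T_3]/(\xi,\zeta)$. The Koszul complex gives a free resolution of $I^s$ of length two, and hence
\[
\HH^3_\mm(R/I^s)=\big\{\eta\in\HH^6_\mm(R)\otimes K[T]_{s-2}:\xi\eta=\zeta\eta=0\big\}.
\]
View $\HH^6_\mm(R)$ as the space of inverse polynomials, graded by the orders in $x$ and in $y$. Each bigraded piece of the right side is the kernel of an integer matrix, so its dimension is at least its value in characteristic zero. By \eqref{kappa}, applied with $u=T$ and $v=x$, the pieces of order $>s-2$ in $x$ vanish in characteristic zero. Thus $h(s)-h_0(s)$ is at least the total dimension of those pieces in characteristic $p$.

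Let $q=pq'$, $r=\lfloor q/4\rfloor$ and $s=q+q'+r$. The element
\[
\eta=\xi^{q-1}\zeta^{q'-1}(x_1x_2x_3)^{-q}(y_1y_2y_3)^{-q'}
\]
is killed by $\xi$ and $\zeta$, because $\xi^q=\sum x_i^qT_i^q$ and $\zeta^{q'}=\sum y_i^{q'}T_i^{q'}$. It has degree $q+q'-2$ in $T$ and order $2q-2$ in $x$. Multiply it by the monomials
\[
T^\tau x_2^{a_2}x_3^{a_3}y_2^{b_2}y_3^{b_3},\qquad|\tau|=r,\quad a_2,a_3<q/8,\quad b_2,b_3<q'.
\]
The products have degree $s-2$ in $T$, and their order in $x$ exceeds $7q/4-2\gs s-2$. The term of $\eta$ of highest degree in $T_1$ is
\[
T_1^{q+q'-2}\,x_1^{-1}(x_2x_3)^{-q}\,y_1^{-1}(y_2y_3)^{-q'}.
\]
Its multiples by our monomials are distinct and nonzero, so the products are linearly independent. There are at least $\frac{r^2}{2}\cdot\frac{q^2}{64}\cdot\frac{q^2}{p^2}$ of them. Since $s\ls2q$, the ratio $(h(s)-h_0(s))/s^6$ stays bounded away from zero along these $s$. This completes Step 2.

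\smallskip
\emph{Step 3.}
Suppose that $h(s)/s^6$ converges to $\theta$. Fix $0<\delta<1$ and let $s=\lfloor(1-\delta)q\rfloor$. By \eqref{les} and Step 1,
\[
h(q)-h(s)\ls(q-s)\,g(q-1).
\]
Dividing by $q^6$ and letting $q\to\infty$ gives $\theta\big(1-(1-\delta)^6\big)\ls\delta/24$. Letting $\delta\to0$ gives $\theta\ls1/144$, which contradicts Step 2.

Finally, if $g(s)/s^5$ converges, then its limit is $1/24$ by Step 1. Summing \eqref{les} gives $\limsup h(s)/s^6\ls1/144$, which again contradicts Step 2.
\end{proof}

\end{document}
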